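# Exact Limits on the Structure and Stability of an Amorphous Metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the second law for the distribution of inherent structures, we determine how much a glass can differ from its liquid, for any interatomic potential and any quenching rate. The relative entropy between the amorphous matrix and the liquid at its fictive temperature is at most the area of the rounded corner of the enthalpy curve. This limits all structural motifs at once, and no smaller limit follows from the same data. For hopping between basins, the same area must also pay for the dependence of any property on the quenching rate, which gives a sharp minimum width for the glass transition. Finally, for interacting crystallites with cooperative kinetics, we prove that a slower quench never gives a more stable glass if each ordering step releases heat, and that this condition cannot be dropped.

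---

Whether a glass has an atomic order of its own is one of the oldest questions about amorphous solids. For metals, the usual candidate is the icosahedron [1]. The opposite view is that a glass keeps the structure which the liquid has at some fictive temperature $T_f$ [2]. Rodríguez de la Fuente and Soler [3] examined the question in simulations of nickel with an embedded-atom potential. They found small crystallites in a matrix whose radial and angular distributions matched those of the liquid, and concluded that no specific amorphous structure forms. Their slower quenches gave more crystalline atoms, fewer icosahedra and earlier crystallization on heating, unlike previous quenches with pair potentials.

Pure metals have since been vitrified [4], and tomography has found liquid-like packing in amorphous Ta and Pd [5]. However, icosahedral order has been detected in undercooled nickel itself [6], crossover experiments and simulations show that a single $T_f$ is not exact [7], and machine learning can read the quenching rate from motif populations [8]. Such studies concern one material and a finite list of descriptors. They cannot exclude a motif which nobody has looked for.

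Another strategy is to ask what any quench can do. Calorimetry is known to bound the entropy of a glass [9], and the entropy produced in vitrification has been estimated [10]. For general driven systems, dissipation bounds both the lag behind the instantaneous equilibrium [11] and the response to the driving speed [12]. The effect of the quench on later crystallization has been calculated within classical nucleation theory [13], in which nuclei form and grow independently until they touch.

In this work we build on these ideas to replace the conclusions of Ref. [3] by exact statements. We obtain a calorimetric bound on every structural difference between matrix and liquid, and prove its converse. We then tighten it using the dependence on quenching rate. Lastly, we find when the order of stabilities seen in Ref. [3] is guaranteed. To our knowledge, these results are new. All are analytical, and no simulations are reported.

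The system consists of $N$ classical atoms at constant pressure, with an arbitrary many-body potential and microscopic enthalpy $H$. We set $k_B=1$ and $\beta=1/T$, and assume that partition functions and entropies are finite. The liquid starts in equilibrium at $\beta_0$ and is cooled to $\beta_1$ by any schedule, a ramp being the limit of small steps. Its mean enthalpy along the way is the cooling curve $h(\beta)$. The dynamics is any Markov process which preserves the weight $e^{-\beta H}$ at fixed $\beta$, such as Langevin or Monte Carlo dynamics.

To remove the vibrations, we divide phase space into the basins $a$ of the local minima [14]. Let $Z_a(\beta)$ be the partition function of a basin, $h_a=-\partial_\beta\ln Z_a$ its enthalpy, and $p_a$ its probability at the end of the quench. To separate matrix from crystal, we group the basins into classes $c$, according to the list of sizes of their crystallites above some threshold. Any criterion of crystallinity may be used. We define $Z_c$, $h_c$ and $p_c$ in the same way, and $Z=\sum_aZ_a$.

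The proper reference is a liquid which contains the same crystallites as the glass, but is otherwise in equilibrium at a temperature $T_f=1/\beta_f$. Its basin probabilities, and the relative entropy of the glass with respect to it, are

$$P_a=p_c\,\frac{Z_a(\beta_f)}{Z_c(\beta_f)},\qquad D=\sum_a p_a\ln\frac{p_a}{P_a},\tag{1}$$

where $c$ is the class of $a$. This liquid cannot crystallize further, so it is defined at any undercooling. Without crystallites it is the ordinary supercooled liquid. The statement that the matrix has exactly the structure of the liquid is $D=0$.

We also need the glass line $h_g(\beta)=\sum_ap_ah_a(\beta)$, which is the enthalpy with the structure frozen, and the liquid line $h_l(\beta)=\sum_cp_ch_c(\beta)$. Since $\partial D/\partial\beta_f=h_g-h_l$, we choose $T_f$ at their crossing, as is customary. The area between the cooling curve and the two lines is

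$$A=\int_{\beta_0}^{\beta_f}(h-h_l)\,d\beta+\int_{\beta_f}^{\beta_1}(h-h_g)\,d\beta .\tag{2}$$

Our first result is that, *for every potential and every schedule,*

$$D+D_{\rm cr}+D_{\rm vib}+S_{\rm irr}=A,\tag{3}$$

*with all four terms nonnegative, so that $D\le A$.* Here $S_{\rm irr}$ is the entropy produced in the quench. The term $D_{\rm cr}=\sum_cp_c\ln[p_cZ(\beta_0)/Z_c(\beta_0)]$ compares the final crystallites with those of the hot liquid. The term $D_{\rm vib}$ is the mean relative entropy between the final distribution inside a basin and the Boltzmann distribution at $\beta_1$ in that basin.

To prove this, let $S$ be the Gibbs entropy of the evolving distribution. At fixed $\beta$, its relative entropy to equilibrium is $\beta h-S+\ln Z$, which cannot increase under the dynamics [15]. Hence $S_{\rm irr}=S_1-S_0-\int\beta\,dh\ge0$. The other three terms are relative entropies, and so are nonnegative too. The initial and final entropies are

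$$S_0=\beta_0h(\beta_0)+\ln Z(\beta_0),\qquad S_1=\beta_1h(\beta_1)-\sum_ap_a\ln\frac{p_a}{Z_a(\beta_1)}-D_{\rm vib}.$$

Integrating by parts,

$$S_{\rm irr}+D_{\rm vib}=\int_{\beta_0}^{\beta_1}h\,d\beta-\sum_ap_a\ln\frac{p_aZ(\beta_0)}{Z_a(\beta_1)} .$$

The last ratio factorizes as

$$\frac{p_a}{P_a}\cdot\frac{p_cZ(\beta_0)}{Z_c(\beta_0)}\cdot\frac{Z_c(\beta_0)}{Z_c(\beta_f)}\cdot\frac{Z_a(\beta_f)}{Z_a(\beta_1)} .$$

The mean logarithms of these factors are $D$, $D_{\rm cr}$, $\int_{\beta_0}^{\beta_f}h_l\,d\beta$ and $\int_{\beta_f}^{\beta_1}h_g\,d\beta$. This gives Eq. (3). No harmonic approximation or relaxation law has been used.

The area has a simple meaning when there are no crystallites and the heat capacity jump $\Delta C$ is constant, so that $h_l-h_g=\Delta C\,(T-T_f)$. Suppose that the cooling curve begins along $h_l$ and ends along $h_g$. The normalized heat capacity $y=\Delta C^{-1}d(h-h_g)/dT$ goes from 0 in the glass to 1 in the liquid. If it is monotonic, it is the distribution function of a variable $\Theta$, whose standard deviation $\sigma$ is the width of the transition.

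Then $h-h_g=\Delta C\langle\max(T-\Theta,0)\rangle$, and matching at $T_0$ gives $T_f=\langle\Theta\rangle$. Using $\int_\Theta^{T_0}(T-\Theta)T^{-2}dT=\ln(T_0/\Theta)-1+\Theta/T_0$, we find

$$A=\Delta C\left[\ln\langle\Theta\rangle-\langle\ln\Theta\rangle\right]\simeq\frac{\Delta C\,\sigma^2}{2T_f^2},\tag{4}$$

where the last form holds for a narrow step. Thus $D/N$ is at most of second order in the relative width.

For comparison, the lag inequality of Ref. [11], transposed to cooling, refers the glass to equilibrium at the final temperature. Its bound is $A+\Delta C[T_f/T_1-1-\ln(T_f/T_1)]$. For the temperatures of Ref. [3], about 750 K and 100 K, the added term is $4.5\,\Delta C$, whereas $A\simeq0.02\,\Delta C$ even for $\sigma=0.2\,T_f$.

To see what the bound implies for local order, let $n_a$ be the number of occurrences of any motif in minimum $a$. Let $n_g$ and $n_l$ be its means in the glass and in the reference liquid. Jensen's inequality in each class gives, for every real $\lambda$,

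$$\lambda n_g\le D+\Lambda(\lambda)\le A+\Lambda(\lambda),\qquad \Lambda=\sum_cp_c\ln\sum_{a\in c}\frac{P_a}{p_c}\,e^{\lambda n_a}.\tag{5}$$

The function $\Lambda$ is an equilibrium property. Its first two derivatives are the mean and the class-averaged variance of $n$ in the liquid biased by $e^{\lambda n}$. Suppose that $\Lambda''\le\nu\Lambda'$, where $\nu$ measures the bunching of the motif and may be taken as 1 for independent occurrences. Two integrations give $\Lambda\le n_l(e^{\nu\lambda}-1)/\nu$. Choosing $\nu\lambda=\ln(n_g/n_l)$,

$$n_g\ln\frac{n_g}{n_l}-n_g+n_l\le\nu A .\tag{6}$$

As an illustration, take $\Delta C=1.5N$, $\nu=1$ and a motif centred on 1% of the atoms of the liquid. For $\sigma=0.2\,T_f$ it cannot exceed about 4.4% in the glass. For $\sigma=0.03\,T_f$ it must lie between 0.65% and 1.4%. Icosahedra may still multiply on cooling, as in Ref. [6], but then they must do so in the equilibrium liquid as well.

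We can also dispense with $\Lambda$. Let a proposed amorphous structure be any set $B$ of basins, and define its cost $I$ by $P(B)=e^{-NI}$. Thus $T_fI$ is its excess free energy per atom over the liquid. Grouping the basins into $B$ and its complement cannot increase $D$ [15], so that

$$p(B)\,NI\le A+\ln2 .\tag{7}$$

Therefore, *for large $N$, a quench can produce a structure with probability tending to one only if $I\le A/N$.*

This threshold is exact. Consider the usual landscape model, with one class and the same vibrational free energy in all basins. There are $e^{Ns(e)+o(N)}$ minima with enthalpy per atom near $e$, and $s$ is smooth and strictly concave. Prescribe a continuous nonincreasing cooling curve $e(\beta)$, from the equilibrium value $e_0$ to $e_1$, and put

$$s_{\rm cal}(\beta)=s(e_0)+\int_{\beta_0}^\beta\beta'\,de(\beta').$$

We assume $0\le s_{\rm cal}(\beta)\le s(e(\beta))$, the upper limit being required by the second law. Integration by parts in Eq. (2), with $ds=\beta\,de$ along the liquid line, gives $A/N=s(e_1)-s_{\rm cal}(\beta_1)$. Then, *for any set $B$ of minima at $e_1$ with $I<A/N$, there is a dynamics with detailed balance which follows the prescribed curve on an arbitrarily fine grid, and ends in $B$ with probability tending to one.*

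The construction is in the spirit of the conversion theorems of Ref. [16]. Fix a grid $\beta_0=b_0<\dots<b_K=\beta_1$. Let $B_0$ be a thin shell around $e_0$ holding almost all the initial probability. For $0<k<K$, let $B_k$ be any set of $e^{Ns_{\rm cal}(b_k)+o(N)}$ minima at $e(b_k)$, with $B_k=B_{k-1}$ if $e$ has not changed. Let $B_K=B$, which contains $e^{N[s(e_1)-I]+o(N)}$ minima.

At $b_k$, a state in $B_{k-1}\cup B_k$ is redrawn within this union with Boltzmann weights, and all other states are left alone. This move obeys detailed balance. For $k<K$, the logarithm of the ratio of the weights of $B_k$ and $B_{k-1}$ is

$$N\int_{b_{k-1}}^{b_k}(\beta-b_k)\,de+o(N),$$

and the integral is positive whenever $e$ changes. For $k=K$ there is an additional positive term $A-NI$. Each of the $K$ steps therefore reaches its target with probability tending to one, which proves the claim. This dynamics is artificial, but it shows that no better threshold can be deduced from the landscape and the cooling curve alone.

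More can be said if the quenching rate $q$ is varied. We now assume that the system hops among finitely many basins, with equilibrated vibrations and rates obeying $Z_aw_{ab}=Z_bw_{ba}$. Let $J_{ab}=p_a(t)w_{ab}$ be the fluxes. In this case $dS-\beta\,dh=-\sum_a\ln(p_a/Z_a)\,dp_a$, so Eq. (3) holds with the usual entropy production [17]

$$S_{\rm irr}=\int dt\sum_{a<b}(J_{ab}-J_{ba})\ln\frac{J_{ab}}{J_{ba}}\ge0.\tag{8}$$

A schedule is specified by $\tau(\beta)=dt/d\beta$, and $dp/d\beta=\tau\,pL$, where $(Lf)_a=\sum_bw_{ab}(f_b-f_a)$. Consider two schedules $\tau$ and $\tau'$, and a property $f$ of the final glass. Let $g_a(\beta)$ be the expected value of $f$ under $\tau'$, starting from basin $a$ at $\beta$, so that $dg/d\beta=-\tau'Lg$. With $p$ evolving under $\tau$, the sum $\sum_ap_ag_a$ goes from $\langle f\rangle'$ at $\beta_0$ to $\langle f\rangle$ at $\beta_1$. Integrating its derivative,

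$$\langle f\rangle'-\langle f\rangle=\int d\beta\,(\tau'-\tau)\sum_{a<b}(J_{ab}-J_{ba})(g_b-g_a).\tag{9}$$

This formula controls both the size and the sign of the effect of the quenching rate.

For the size, let $\tau'=(1+\epsilon)\tau$ with $\epsilon\to0$. The Cauchy–Schwarz inequality gives

$$\left(\frac{\partial\langle f\rangle}{\partial\ln q}\right)^2\le\int dt\sum_{a<b}\frac{(J_{ab}-J_{ba})^2}{J_{ab}+J_{ba}}\;\int dt\sum_{a<b}(J_{ab}+J_{ba})(g_b-g_a)^2 .$$

The first integral is at most $S_{\rm irr}/2$, because the logarithmic mean does not exceed the arithmetic mean. The second integrand is the time derivative of $\sum_ap_ag_a^2$, which starts at no less than $\langle f\rangle^2$ and ends at $\langle f^2\rangle$. Its integral is thus at most the variance of $f$ between samples. This recovers the uncertainty relation of Koyuk and Seifert [12]. Inserting it in Eq. (3), we obtain our second result: *for every property $f$ of the glass,*

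$$D+\frac{2}{{\rm Var}f}\left(\frac{\partial\langle f\rangle}{\partial\ln q}\right)^2\le A-D_{\rm cr}.\tag{10}$$

For a given area, the more a glass depends on the quenching rate, the less it can differ from the liquid. The property may be the number of crystalline atoms. It may also be the crystallization temperature in a later heating, since averaging over the noise of that heating only reduces the variance.

Equation (10) also constrains the glass transition itself. Take the conditions of Eq. (4), with equal vibrational free energies, and let $f$ be the enthalpy of the minimum. Then $\partial\langle f\rangle/\partial\ln q=\Delta C\,\theta$, with $\theta=dT_f/d\ln q$. Write ${\rm Var}f=\gamma\,\Delta C\,T_f^2$, so that $\gamma=1$ when the glass retains the enthalpy variance of the liquid. We get

$$\frac{D}{\Delta C}\le\ln\langle\Theta\rangle-\langle\ln\Theta\rangle-\frac{2\theta^2}{\gamma T_f^2}\simeq\frac{\sigma^2-4\theta^2/\gamma}{2T_f^2}.\tag{11}$$

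Since $D\ge0$, *a narrow glass transition has a minimum width on cooling,*

$$\sigma\ge\frac{2}{\sqrt\gamma}\left|\frac{dT_f}{d\ln q}\right|,\tag{12}$$

and only the excess over this width leaves room for a structure different from the liquid. In terms of the calorimetric fragility $m=T_f/(\theta\ln10)$, the bound for $\gamma=1$ is $\sigma/T_f\ge2/(m\ln10)$. An inverse relation between width and fragility is known empirically and from relaxation models [18]. Equation (12) assumes no form for the relaxation.

Two examples test the constant. Identical independent two-level units have $D=0$ and $\gamma=1$. Across a narrow step, their running fictive temperature obeys $dT^*/dt=-k(T)(T^*-T)$.

First take the standard activated rate $k\propto e^{T/\theta}$, and put $u=k\theta/q$ and $z=(T^*-T)/\theta$. Then $dz/du=z-1/u$, and the solution that starts in equilibrium gives

$$y=uz=\int_0^\infty e^{-v}\,\frac{u}{u+v}\,dv .$$

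Hence $\Theta/\theta$ is, up to a constant, the sum of a logistic variable and the logarithm of an independent exponential one. Their variances are $\pi^2/3$ and $\pi^2/6$, so $\sigma=\pi\theta/\sqrt2=2.22\,\theta$, only 11% above the bound.

Next take $k=q_0/(T_+-T)$ in an interval of width $W$ below $T_+$, with instantaneous relaxation above it and none below. With $\kappa=q_0/q$, the solution in the interval is $T^*-T=(T_+-T)/(1+\kappa)$. It gives $\sigma=W\sqrt\kappa/(1+\kappa)$ and $\theta=W\kappa/(1+\kappa)^2$. At $\kappa=1$ we have $\sigma=2\theta$, so the factor 2 in Eq. (12) cannot be improved.

To obtain the sign in Eq. (9), and thus the relative stability of the glasses, we need a model of ordering. Divide the sample into cells, each with a level $\eta_i$ on a finite ladder, for instance icosahedral < liquid-like < crystalline. The configurations $\eta$ now play the role of basins, with weights $Z_\eta(\beta)$ and enthalpies $h_\eta(\beta)$. A move raises or lowers one cell by one level. Its rate obeys detailed balance and may have any bounded, piecewise continuous dependence on temperature.

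We call the kinetics *cooperative* if raising one cell never slows the raising of another, nor speeds up its lowering. This allows nucleation, dissolution and coalescence, as well as the mutual acceleration of crystallites noted in Ref. [3]. We call the ordering *exothermic* if raising a cell never increases $h_\eta$ in the range of the quench. A function is *increasing* if raising a cell never lowers it, and a set is increasing if its indicator is. The sample counts as crystallized when it first enters a given increasing set $U$, for example that of configurations with over 30% of crystalline cells.

Our third result is the following. *Let the kinetics be cooperative and the ordering exothermic, and let $\tau'\ge\tau$ at all temperatures. Then $\langle f\rangle'\ge\langle f\rangle$ for every increasing $f$. Under any common later heat treatment, the more slowly quenched glass is at least as likely to have crystallized, at every time.* In particular, it has on average at least as many crystalline cells, no more icosahedral ones, and no higher crystallization temperature.

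The proof extends to a changing temperature the censoring argument of Peres and Winkler [19]. We first check that $1+\delta L$ preserves increasing functions for small $\delta$. Let $\zeta$ be $\eta$ with cell $j$ raised, let $\Delta=f_\zeta-f_\eta\ge0$, and consider $(Lf)_\zeta-(Lf)_\eta$. For a move of another cell, leading to $\zeta'$ and $\eta'$, the smaller of the two rates multiplies $f_{\zeta'}-f_{\eta'}-\Delta\ge-\Delta$. By cooperativity, the excess rate either raises $\zeta$ or lowers $\eta$, and contributes a nonnegative amount. For cell $j$, raising $\zeta$ and lowering $\eta$ also contribute nonnegative amounts, while the two moves between $\eta$ and $\zeta$ give $-\Delta$ times their rates.

The total is at least $-C\Delta$, with $C$ a bound on the sum of the rates, so $\delta C\le1$ suffices. The same step preserves decreasing functions and nonnegative functions. Iterating it, $g$ is increasing whenever $f$ is.

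Now let $r_\eta=p_\eta/Z_\eta$ during the quench. Detailed balance gives

$$\frac{dr_\eta}{d\beta}=\tau\,(Lr)_\eta+h_\eta\,r_\eta .\tag{13}$$

Initially $r$ is constant. The solution is the limit of alternate applications of $1+\delta\tau L$ and multiplication by $e^{\delta h_\eta}$. Both preserve nonnegative decreasing functions, the second because the ordering is exothermic. Hence $r$ is always decreasing, and for every raising move $\eta\to\zeta$,

$$J_{\eta\zeta}-J_{\zeta\eta}=Z_\eta w_{\eta\zeta}(r_\eta-r_\zeta)\ge0 .$$

Every term in Eq. (9) is then nonnegative, which proves the first assertion. For the second, regard the probability of having visited $U$ by a given time as a function $\phi$ of the configuration of the glass. It is the limit of the steps $\phi\to\max[1_U,(1+\delta L)\phi]$, applied backwards in time from $\phi=1_U$. It is therefore increasing, and the first assertion applies to it.

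The exothermic condition is necessary if this ordering is to hold for all cooperative kinetics and all cooling intervals. Suppose that an allowed move $\eta\to\zeta$, raising cell $i$ from level $\ell$, absorbs heat in some interval. Switch off all moves except those of cell $i$ between $\ell$ and $\ell+1$, which keeps the kinetics cooperative. Cool across the interval, starting in equilibrium. The pair $\eta,\zeta$ is now a closed two-state system, in which the equilibrium share of $\zeta$ falls. An instantaneous quench leaves $p_\zeta$ unchanged, whereas any slower one reduces it.

Let $U$ contain the configurations at or above $\zeta$, together with those whose other cells are all at or above their levels in $\eta$, at least one strictly. This set is increasing, and the only remaining move across its boundary is $\eta\leftrightarrow\zeta$. The slower quench thus makes $U$ less probable, and the ordering fails.

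These results give a simple picture of the contrast found in Ref. [3]. For pair potentials, icosahedral sites were reported there to have the lowest energy, so some step from icosahedron to crystal must absorb heat. For the embedded-atom potential, icosahedral clusters lay about 30 meV per atom above crystalline ones, as exothermic ordering requires. Within cooperative models, it is the sign of these enthalpy steps that guarantees the trend, whatever the temperature dependence of the mobilities. We have not shown that nickel meets the condition at every step, and the model omits any slowing of growth by the ageing of the matrix.

The other results also have their limits. Equations (10)–(12) are proved for hopping, not for inertial dynamics, and $\gamma$ must be measured or assumed. Equation (3) is general, but when crystallites are abundant $A-D_{\rm cr}$ includes the entropy produced by their growth, and the bound on the matrix is weaker. For hopping, the growth term can be subtracted. Let $j_n^+$ be the total flux of moves which add one atom to a crystallite of size $n$ and change no other, and $j_n^-$ the reverse flux. The log-sum inequality [15], applied to Eq. (8), gives

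$$D\le A-D_{\rm cr}-\int dt\sum_n(j_n^+-j_n^-)\ln\frac{j_n^+}{j_n^-}.\tag{14}$$

In conclusion, the absence of a specific amorphous structure can be made quantitative for all potentials and all motifs. A quench can select only those structures whose free energy exceeds that of the liquid by at most $T_fA$, and in the landscape model every cheaper structure with the enthalpy of the glass is selected by some dynamics. Sensitivity to the quenching rate uses up part of this allowance and forces a minimum width on the transition. For cooperative kinetics, a faster quench never reduces the stability when every step towards the crystal releases heat.

---

[1] F. C. Frank, Proc. R. Soc. London A **215**, 43 (1952).

[2] A. Q. Tool, J. Am. Ceram. Soc. **29**, 240 (1946).

[3] O. Rodríguez de la Fuente and J. M. Soler, Phys. Rev. Lett. **81**, 3159 (1998).

[4] L. Zhong *et al.*, Nature **512**, 177 (2014); X. Tong *et al.*, Nat. Mater. **23**, 1193 (2024).

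[5] Y. Yuan *et al.*, Nat. Mater. **21**, 95 (2022).

[6] T. Schenk *et al.*, Phys. Rev. Lett. **89**, 075507 (2002).

[7] H. N. Ritland, J. Am. Ceram. Soc. **39**, 403 (1956); S. Mossa and F. Sciortino, Phys. Rev. Lett. **92**, 045504 (2004).

[8] P. S. Joshi, arXiv:2612.40197.

[9] S. A. Langer and J. P. Sethna, Phys. Rev. Lett. **61**, 570 (1988); M. Goldstein, J. Chem. Phys. **128**, 154510 (2008); P. D. Gujrati, arXiv:1304.5764.

[10] H. Jabraoui *et al.*, arXiv:1907.09774.

[11] S. Vaikuntanathan and C. Jarzynski, EPL **87**, 60005 (2009). They show that $\beta$ times the dissipated work is at least the relative entropy to the instantaneous equilibrium.

[12] T. Koyuk and U. Seifert, Phys. Rev. Lett. **125**, 260604 (2020), Eq. (16). For the Cauchy–Schwarz route to such relations, see C. Dieball and A. Godec, Phys. Rev. Lett. **130**, 087101 (2023).

[13] P. I. K. Onorato, D. R. Uhlmann and R. W. Hopper, J. Non-Cryst. Solids **41**, 189 (1980); K. F. Kelton and A. L. Greer, *ibid.* **79**, 295 (1986); V. A. Shneidman and D. R. Uhlmann, J. Chem. Phys. **109**, 186 (1998).

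[14] F. H. Stillinger and T. A. Weber, Phys. Rev. A **25**, 978 (1982).

[15] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006). We use that relative entropy cannot increase when the same Markov map is applied to both distributions. The first inequality in Eq. (5) is that of Donsker and Varadhan.

[16] F. G. S. L. Brandão *et al.*, Phys. Rev. Lett. **111**, 250404 (2013).

[17] J. Schnakenberg, Rev. Mod. Phys. **48**, 571 (1976).

[18] C. T. Moynihan *et al.*, J. Am. Ceram. Soc. **59**, 12 (1976); C. T. Moynihan, *ibid.* **76**, 1081 (1993); B. Bagchi, arXiv:2609.07396.

[19] Y. Peres and P. Winkler, Commun. Math. Phys. **323**, 1007 (2013).
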